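# Finite-Size Gap of Regularly Depleted Spin Ladders in the Ferrimagnetic Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-leg Heisenberg ladder of $N$ rungs with vacancies of period $m$ is known to have an excitation of energy $O(1/N)$. For $m=6,10,14,\dots$ its ground state is ferrimagnetic. We prove that in this case the gap above the ground multiplet is of exact order $1/N^2$, for all positive leg and rung couplings. The lower bound covers every sector of total spin. The result extends to periodic unfrustrated ferrimagnetic chains with any connected unit cell and arbitrary spins. We first bound the susceptibility of the excitations that raise the total spin. We then show that the unpaired spins of the valence-bond representation exchange their states diffusively.

## I. INTRODUCTION

Nonmagnetic impurities change the low-energy physics of a spin ladder qualitatively. Each vacancy releases a spin 1/2, and two such spins interact ferromagnetically when the vacancies lie on the same sublattice [1]. Fukui, Sigrist and Kawakami [2] studied the ladder with regularly spaced vacancies. By a Lieb-Schultz-Mattis argument [3] they proved that it has an excitation of energy $O(1/N)$. That bound neither determines the size of the gap nor distinguishes a massless mode from an additional ground state.

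For $m\equiv2\pmod 4$, the spin-wave analysis of Ref. [2] gives a quadratic lowest band, as it does for mixed-spin chains [4]. This suggests a gap of order $N^{-2}$. An upper bound of that order follows from a standard Goldstone argument [5]. A lower bound is harder, because it must exclude lower states with any number of magnons.

For the ferromagnet such a bound is known, since the Hamiltonian generates the interchange process [6]. The ferrimagnet has no explicit ground state and is not frustration free. The recent Lee-Yang bounds [7] give a gap proportional to a staggered field, which vanishes in our problem. We know of no published lower bound of order $N^{-2}$ for these ferrimagnets.

In this paper we prove such a bound. Section II states the result, and Sec. III introduces the loop representation. In Sec. IV we control the excitations that raise the spin and show that long stretches without an unpaired spin are very rare. In Sec. V we treat the excitations that lower the spin. A summary is given in Sec. VI.

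The tools have several sources. Loops and valence bonds with unpaired spins are taken from Refs. [8,9]. Preservation of polynomial stability by Heisenberg evolution is treated in Ref. [10], together with convexity of the sector energies. Loops and stability were combined for the ferromagnet in Ref. [11]. Our local surgery is in the spirit of Ref. [12], the covariance comparison follows Ref. [13], and Appendix C adapts Ref. [14].

## II. FERRIMAGNETIC DEPLETED LADDER

### A. Model

Take a ring of $L$ identical connected cells of spins 1/2. Bonds lie within a cell or between neighboring cells, and neighboring cells are joined by at least one bond. The lattice is bipartite, and translation by one cell preserves the sublattices $A$ and $B$. Each cell has $p$ sites in $A$ and $q$ sites in $B$, with $p>q\ge1$. The Hamiltonian is
$$H=-\sum_eJ_eP_e,\qquad P_{xy}=\tfrac14-\mathbf S_x\cdot\mathbf S_y ,\tag{2.1}$$
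with periodic couplings $J_e>0$.

The ladder of Ref. [2] has $N=mL$ rungs. Its vacancies lie at $j\equiv0$ on the first leg and at $j\equiv m/2 \pmod m$ on the second. For $m=6,10,\dots$ it is of the form (2.1). The rungs $0,\dots,m-1$ form a cell with $p=m$ and $q=m-2$.

By the Lieb-Mattis theorem [15], the ground states form one multiplet, of spin $S=(p-q)L/2$. Let $E$ be its energy and $\psi$ its normalized member with $S^z=S$. Let $\Delta_L$ be the gap above it. The letters $c,C$ denote positive constants independent of $L$.

### B. The gap

**Theorem.** *For all $L\ge3$,*
$$c/L^2\le\Delta_L\le C/L^2 .\tag{2.2}$$
*Every excited level of total spin at least $S$ has energy at least $E+c/L$. Both statements also hold for arbitrary site spins, provided the spins in a cell have a larger sum on $A$ than on $B$.*

*In particular, for the depleted ladder with $m=6,10,\dots$ and any $J_\parallel,J_\perp>0$,*
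$$\frac{c(m,J_\parallel,J_\perp)}{N^2}\le\Delta_L\le\frac{4\pi^2(m-2)J_\parallel}{N^2}.\tag{2.3}$$

It suffices to treat spin 1/2. Indeed, replace a spin $s$ by $2s$ spins 1/2, each with the same bonds. The original model is the restriction to states symmetric in the copies. This subspace contains the ground multiplet, by the Perron-Frobenius theorem, and also the trial state below.

For the upper bound put $O=\sum_xe^{i\theta_x}S_x^-$, where $\theta_x$ increases by $2\pi/L$ under translation by one cell. The state $O\psi$ differs in momentum from the ground multiplet and is therefore orthogonal to it. Moreover,
$$\|O\psi\|^2\ge\langle[O^\dagger,O]\rangle=2S,$$
$$\langle O^\dagger(H-E)O\rangle\le\langle[O^\dagger,[H,O]]\rangle\le\sum_{xy}J_{xy}|e^{i\theta_x}-e^{i\theta_y}|^2 .$$
This gives the upper bound in (2.2). For the ladder take $\theta=2\pi j/N$ on rung $j$. There are $2L(m-2)$ leg bonds and $2S=2L$, which gives (2.3).

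The rest of the paper proves the lower bounds. We may assume that $L$ is large.

## III. LOOPS AND STABLE POLYNOMIALS

### A. Loop representation

Reverse the sign of $|\!\uparrow\rangle$ on $B$. Then $P_e$, $K_t=e^{-t(H-E)}$ and $\psi$ have nonnegative entries. Write $(-)^x=+1$ on $A$ and $-1$ on $B$. The operator $d_x=(-)^xS_x^+$ removes a down spin, and we set $D=\sum_xd_x$.

A *matching* $\mu$ pairs every $B$ site with a different $A$ site, at any distance. The remaining $2S$ sites are *free*. Let $|\mu\rangle$ be the product of the normalized singlets. Let $|\mu,\uparrow\rangle$ be the same product with the free spins up.

The operator $P_{ab}$ leaves $|\mu\rangle$ unchanged if $a$ and $b$ are paired. Otherwise it gives a factor 1/2, pairs $a$ with $b$, and pairs their former partners. If $a$ was free, its spin state moves to the former partner of $b$.

Expand $e^{-2\beta H}$ between two states $|\mu,\uparrow\rangle$ and draw each $P_e$ as a *bar* on the bond $e$ [8,9]. Lines run upward in time on $A$ and downward on $B$, and cross over at each bar. The bars form a Poisson process of rate $J_e/2$, weighted by $2^{\#\text{closed lines}}$.

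The limit $\beta\to\infty$ is a stationary measure $\mathbb P$ with $2S$ infinite lines. All other lines are closed. The configuration below time $t$ defines a matching $\mu_t$, whose pairs are joined by *arcs*. We write $u\to v$ if the line followed from the space-time point $u$ meets $v$. Three properties will be used.

**(P1) Finite energy.** Inserting a bar changes the number of closed lines by at most one. With $J=\max J_e$, the Mecke formula therefore gives, for $f\ge0$,
$$\mathbb E\sum_{\text{distinct bars }b_1,\dots,b_k}f(\omega\setminus\{b_i\};b)\le J^k\int db\;\mathbb E f(\omega;b).\tag{3.1}$$
Here $\int db$ sums over bonds and integrates over times.

A *word* is a sequence of layers of disjoint bonds. It *occurs* in a set $\Gamma$ of sites during a time interval if the bars touching $\Gamma$ are exactly its layers, in successive equal subintervals. Given all other bars, this has probability at least $c^{|\Gamma|}$. The constant depends on the length of the interval and on the number of layers.

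**(P2) Spins.** In the $S^z$ basis, infinite lines carry the Néel orientation, up on $A$. Each closed line independently carries either staggered orientation with probability 1/2. The operator $d^\dagger$ opens a segment of reversed orientation, and $d$ closes it. Hence, for distinct points,
$$\tfrac12\mathbb P[(x,t)\to(y,0)]\le\langle\psi|d_x^\dagger K_td_y|\psi\rangle\le\mathbb P[(x,t)\to(y,0)].\tag{3.2}$$
Let $\kappa_{xy}$ be the probability that $(x,0)$ and $(y,0)$ lie on one line. For $x\ne y$ we have $\kappa_{xy}=2\langle d_x^\dagger d_y\rangle$ and $|\mathrm{Cov}(S_x^z,S_y^z)|\le\kappa_{xy}/4$.

We also use the eigenbasis $|\pm\rangle$ of the transverse component $S^1$, with the sign of $|-\rangle$ reversed on $B$. There $P_e$ and $\psi$ are again nonnegative. In this basis all lines, including the infinite ones, carry independent fair orientations.

**(P3) Markov property.** The process $\mu_t$ is a stationary Markov chain, whose law we call $\nu$. Started from $\mu$, it is obtained by expanding $\langle\psi|K_t|\mu,\uparrow\rangle/h(\mu)$, where $h(\mu)=\langle\psi|\mu,\uparrow\rangle$. The vector $\psi$ is a nonnegative combination of the unit vectors $|\mu,\uparrow\rangle$, whose overlaps are at least $2^{-qL}$. Thus $h(\mu)\ge2^{-qL}$.

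### B. Consequences of stability

Let $E+\Delta_+$ be the lowest energy with $S^z=S+1$. By Ref. [15], $\Delta_+>0$. Define
$$\phi=\int_0^\infty K_tD\psi\,dt,\qquad\rho_x=\langle\phi|d_x|\psi\rangle\ge0,\qquad\chi=\sum_{x\in\text{cell}}\rho_x .$$
Translation invariance and $S^+_{\rm tot}\psi=0$ give
$$\langle\phi|H-E|\phi\rangle=L\chi,\qquad\sum_{x\in\text{cell}}(-)^x\rho_x=0 .\tag{3.3}$$
The next three lemmas are proved in Appendix B.

**Lemma 1.** *For each $\eta'>0$ there is $\eta>0$, independent of $L$, such that $\kappa_{xy}\le\eta$ implies*
$$|\langle\phi|d_xS_y^z|\psi\rangle-\rho_x\langle S_y^z\rangle|\le\eta'(\rho_x+\rho_y).$$

**Lemma 2.** *We have $\Delta_+\ge1/(L\chi)$. Every excited level with $S^z=S$ has energy at least $E+\Delta_+/2$.*

**Lemma 3.** *Let $v_1,v_2,\dots$ be a finite list of sites, and write*
$$\langle\psi|\prod_x(1+d_x^\dagger)\,e^{-T(H-E-s\sum_id_{v_i})}|\psi\rangle=\sum_kZ_ks^k .$$
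*Then $Z_k\le(\sum_i\rho_{v_i})^k/k!$ for all $T>0$.*

## IV. EXCITATIONS THAT RAISE THE SPIN

### A. Decay of connections

**Lemma 4.** *For each $\eta>0$ there is $R$ with the following property. For every large $L$, some $r\in\{1,\dots,R\}$ satisfies $\kappa_{xy}\le\eta$ for all $x$ in cell $j$ and $y$ in cell $j+r$.*

*Proof.* Call $x$ *long* if the line followed from $(x,0)$ passes through at least $\ell$ points at time 0. By (3.2),
$$\sum_{r=1}^R\ \sum_{y\in\text{cell }j+r}\kappa_{xy}\le2\ell+2(p+q)R\,\mathbb P(x\text{ long}).$$
It is therefore enough to show that $\mathbb P(x\text{ long})\to0$ as $\ell\to\infty$, uniformly in $L$.

For each arc of $\mu_0$, draw an arrow from the cell of its $A$ end to the cell of its $B$ end. Let $Y_k$ be the set of cells from which no free site is reached along at most $k$ arrows. Let $Y_{-1}$ be the set of all cells. A cell of $Y_k$, $k\ge0$, emits $p$ arrows, all ending in $Y_{k-1}$. Every cell receives $q$ arrows. Therefore
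$$|Y_k|\le(q/p)^{k+1}L .$$

For $x$ outside $Y_k$, choose by a fixed rule a shortest chain of arrows from its cell to a free site $u(x)$. Let $\Gamma$ be the union of the cells in the chain. By (3.1), except with probability $C(k+1)\delta$, no bar touches $\Gamma$ during $(0,\delta)$.

Suppose that no bar does, and that $x$ is long. Its line passes through the box $\Gamma\times(0,\delta)$ at most $w=(k+1)(p+q)$ times. Some piece of the line outside the box thus starts at an exit of the box and contains at least $\ell/w-1$ points at time 0.

By Appendix A, we can insert words in the cells of $\Gamma$ that lead the infinite line arriving at $u(x)$ backward along the arrows and into this exit. The past is unchanged. The line of $u(x)$ now has at least $\ell/w-1$ points at time 0. By (P1), the insertion costs a factor at most $C_{k,\delta}$ in probability.

At most $(p+q)L/(\ell/w-1)$ lines have that many points. Each free site equals $u(x)$ for at most $C_k$ sites $x$. Summing over $x$ and using translation invariance, we find for $\ell\ge2w$
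$$\mathbb P(x\text{ long})\le C[(q/p)^k+(k+1)\delta]+C_{k,\delta}/\ell .$$
Choose $k$, then $\delta$, then $\ell$. ∎

### B. Bound on the susceptibility

**Lemma 5.** *$\chi\le C$.*

*Proof.* We estimate one matrix element of a spin current from both sides. With $r$ as in Lemma 4, let $\Gamma_j$ consist of the cells $j,\dots,j+r$, and put
$$W_j=i\sum_{x\in A\cap\text{cell }j}\ \sum_{y\in\text{cell }j+r}(\mathbf S_x\times\mathbf S_y)^1 .$$

*Lower bound.* The part of each term that raises $S^z$ is $\frac12(S_x^+S_y^z-S_x^zS_y^+)$. We apply Lemma 1, Eq. (3.3), and $\sum_{y\in\text{cell}}\langle S_y^z\rangle=(p-q)/2$. The result is
$$\langle\phi|W_j|\psi\rangle=(p-q)\chi/8+O(\eta'\chi).$$
Fix $\eta'$ so small that this is at least $\chi/10$. This also fixes $R$.

Let $H_j$ be $H$ without the bonds touching $\Gamma_j$, and set $X_j=W_je^{-\epsilon(H_j-E)}$. Then
$$\langle\phi|W_j-X_j|\psi\rangle=\langle\phi|W_j\big(K_\epsilon-e^{-\epsilon(H_j-E)}\big)|\psi\rangle .$$
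The bracket collects the configurations with a bar touching $\Gamma_j$ during $(-\epsilon,0)$. The contributing entries of $W_j$ are bounded by those of $C\sum_{x\in\Gamma_j}d_x$. The absolute value of this matrix element is thus at most
$$C\sum_{x\in\Gamma_j}\sum_y\int_0^\infty dt\;\mathbb P[(y,t)\to(x,0)\text{ and such a bar exists}].$$
If the bar is removed, the line from $(y,t)$ still reaches either $(x,0)$ or one of the two ends of the bar. By (3.1), (3.2) and $\rho_v\le\chi$, the last expression is at most $C_R\epsilon\chi$. Fix $\epsilon$ so that
$$\langle\phi|X_j|\psi\rangle\ge\chi/20 .\tag{4.1}$$

*Upper bound.* Work in the $S^1$ basis. There $W_j$ is real and antisymmetric, conserves $S^1$, and changes sign when all spins of $\Gamma_j$ are flipped. Let $\sigma,\sigma'$ be the spin configurations at times $0$ and $-\epsilon$. Let $H_{\Gamma_j}$ contain the bonds inside $\Gamma_j$. Define
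$$y_j=\frac{W_j(\sigma,\sigma')}{e^{-\epsilon H_{\Gamma_j}}(\sigma,\sigma')}$$
if no bar joins $\Gamma_j$ to its complement during $(-\epsilon,0)$, and $y_j=0$ otherwise. Both matrix elements refer to the spins in $\Gamma_j$. Since $\Gamma_j$ is connected, the denominator is positive in each sector of $S^1$. Hence $|y_j|\le C$.

The support of $\psi$ is a union of sectors of $S^1$. Put $f=\phi/\psi$ there. Since $X_j$ is antisymmetric,
$$2\langle\phi|X_j|\psi\rangle=\mathbb E[(f(\sigma)-f(\sigma'))\,y_j].\tag{4.2}$$
By (3.3),
$$\mathbb E(f(\sigma)-f(\sigma'))^2\le2\langle\phi|1-K_\epsilon|\phi\rangle\le2\epsilon L\chi .\tag{4.3}$$

Consider two disjoint, nonadjacent boxes $\Gamma_j\times[-\epsilon,0]$ and $\Gamma_{j'}\times[-\epsilon,0]$. If no line meets both, reversing all lines that meet the first changes the sign of $y_j$ only. Such configurations contribute nothing to $\mathbb E\,y_jy_{j'}$.

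In the remaining contributing configurations, a piece of line outside both boxes joins them. By (P1) we may empty the boxes at bounded cost. The piece then joins two points at time 0. Thus
$$|\mathbb E\,y_jy_{j'}|\le C\sum_{x\in\Gamma_j,\,y\in\Gamma_{j'}}\kappa_{xy},\qquad \mathbb E\Big(\sum_jy_j\Big)^2\le C(L+\|D\psi\|^2).$$
By the Cauchy-Schwarz inequality,
$$\|D\psi\|^4\le L\chi\,\langle[D^\dagger,[H,D]]\rangle\le CL^2\chi .$$
Summing (4.2) over $j$ and using (4.1) and (4.3), we obtain
$$(L\chi)^2\le C\,L\chi\cdot L(1+\sqrt\chi).$$
Hence $\chi\le C$. ∎

Lemma 2 now gives $\Delta_+\ge c/L$. Every multiplet of spin at least $S$ has a member with $S^z=S$. This proves the second statement of the theorem.

### C. Distribution of the free sites

**Lemma 6.** *Under $\nu$, a given interval of $k<L$ cells contains no free site with probability at most $C^k/k!$.*

*Proof.* If the interval has no free site, at least $k$ arcs have their $A$ end in it and their $B$ end outside. Follow $k$ of them from the $B$ end to the first bar on a boundary bond of the interval.

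These segments are disjoint. They end on different bars, because a line can arrive at such a bar from outside in only one way. They also survive the removal of these bars.

Let $v_i$ list the outer sites of the boundary bonds. By (P2), a configuration with $k$ disjoint segments from time 0 to given earlier points on the $v_i$ contributes to $Z_k$ with relative weight at least $2^{-k}$. By (3.1), the probability is at most $(2J)^k\sup_TZ_k$. Lemmas 3 and 5 finish the proof. ∎

**Lemma 7.** *There is $C_1$ such that, for $T=C_1L^2$ and every initial matching, the law of $\mu_T$ is within total variation distance $1/10$ of $\nu$.*

*Proof.* An event concerning the bars in $(T/2,T)$ is represented by a matrix $X$ with $0\le X\le K_{T/2}$ entrywise. Thus $\|X\|\le1$. Its probability is $\langle\psi|XK_{T/2}|\mu,\uparrow\rangle/h(\mu)$ for the chain started from $\mu$, and $\langle\psi|X|\psi\rangle$ in the stationary state. By Lemma 2 these differ by at most $2^{qL}e^{-\Delta_+T/4}$.

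The same bars determine $\mu_T$, unless a line traverses the slab from top to bottom. By (3.2), this has stationary probability at most $2\|D\psi\|^2e^{-\Delta_+T/2}\le CL^2e^{-\Delta_+T/2}$. Since $\Delta_+\ge c/L$, both errors are small when $C_1$ is large. ∎

## V. EXCITATIONS THAT LOWER THE SPIN

### A. States of the free spins

Let $\Phi$ be an eigenvector with energy $E+\lambda$ and total spin less than $S$. Contract it with the singlets of $\mu$:
$$F(\mu)=\langle\mu|\Phi\rangle/h(\mu),\qquad V(\mu)=\|F(\mu)\|^2 .$$
The vector $F(\mu)$ is a state of the $n=2S$ free spins, with the same total spin as $\Phi$.

The function $F$ is not identically zero. Indeed, a vector annihilated by $P_{ab}$ for all $a\in A$ and $b\in B$ is fully symmetric. We can therefore contract one singlet from $\Phi$ with a nonzero result. This can be repeated until $B$ is exhausted, because the total spin stays below half the number of remaining sites.

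Let $\tau_t$ carry the states of the free spins along their lines from time 0 to time $t$. Expanding $K_t$ gives
$$F(\mu)=e^{\lambda t}\,\mathbb E_\mu[\tau_t^{-1}F(\mu_t)].\tag{5.1}$$
Consequently $V(\mu)\le e^{2\lambda t}\mathbb E_\mu V(\mu_t)$.

We may assume $e^{2\lambda T}\le3/2$, with $T$ as in Lemma 7, since otherwise $\lambda\ge c/L^2$ already. That lemma then gives $\max V\le\frac32(\nu(V)+\frac1{10}\max V)$, so
$$\max V\le2\nu(V).\tag{5.2}$$

### B. Exchange of neighboring free spins

Order the free sites $u_1,\dots,u_n$ of $\mu$ by their cells, starting from cell 1. For $k<n$, let $R_k$ be the difference between the cell numbers of $u_{k+1}$ and $u_k$. Let $Q_k$ be the singlet projector of these two spins. With a constant $C_0$ fixed below, put
$$\pi_k=e^{-C_0(R_k+1)},\qquad\mathcal R(\mu)=\sum_k\pi_k^{-1}.$$
Lemma 6 gives $\nu(\mathcal R)\le CL$ for every fixed $C_0$. Call $\mu$ *good* if $\mathcal R(\mu)\le4\nu(\mathcal R)$. Good matchings have probability at least $3/4$, and they satisfy $R_k\le C\log L$.

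**Lemma 8.** *For good $\mu$,*
$$e^{2\lambda}\mathbb E_\mu V(\mu_1)-V(\mu)\ge cL^{-2}V(\mu).\tag{5.3}$$

*Proof.* Let $\Lambda_k$ be the interval of cells from $u_k$ to $u_{k+1}$, extended by one cell at each end. A cell has at most $p$ free sites, so each $\Lambda_k$ meets or adjoins a bounded number of the others. Divide the indices into a bounded number of classes, with disjoint and nonadjacent intervals in each class. Fix one class.

Appendix A gives two words in $\Lambda_k$, with a bounded number of layers. They have the same connections, except that the lines entering at $u_k$ and $u_{k+1}$ are exchanged. These two lines come directly from $t=-\infty$. Replacing one word by the other therefore changes neither $\mu_1$ nor the number of closed lines.

*Mark* $k$ if one of the two words occurs in $\Lambda_k$ during $(0,1)$. Use an auxiliary coin to thin out the likelier word, so that both are marked with equal probability. Let $\mathcal K$ be the set of marked indices. It has two properties:

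- Given the other marks, $k$ is marked with probability at least $\pi_k$. This follows from (P1) when $C_0$ is large.
- Given $\mathcal K$ and all bars outside the marked words, the choices between the two words are independent and fair.

Put $f=F(\mu)$ and $Y=e^\lambda\tau_1^{-1}F(\mu_1)$, so that $\mathbb E_\mu Y=f$. The average $\bar Y$ of $Y$ over the fair choices lies in the range of the projection $\Pi_{\mathcal K}=\prod_{k\in\mathcal K}(1-Q_k)$. The left side of (5.3) therefore equals
$$\mathbb E_\mu\|Y-f\|^2\ge\mathbb E_\mu\|\bar Y-f\|^2\ge\mathbb E_\mu\|(1-\Pi_{\mathcal K})f\|^2 .$$
The $Q_k$ of one class commute. In their joint eigenbasis, the first property shows that
$$\mathbb E_\mu\Pi_{\mathcal K}\le G:=\prod_{k\in\text{class}}(1-\pi_kQ_k).$$
Thus the left side of (5.3) is at least $\langle f|1-G|f\rangle$, for every class. By Appendix C it is at least $c\|f\|^2/(n\mathcal R)$. This proves (5.3). ∎

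### C. Completion of the proof

The left side of (5.3) is nonnegative for every $\mu$. Averaging it over $\nu$ and using (5.2), we obtain
$$(e^{2\lambda}-1)\nu(V)\ge cL^{-2}\Big(\nu(V)-\tfrac14\max V\Big)\ge\tfrac12cL^{-2}\nu(V).$$
Since $\nu(V)>0$, we conclude that $\lambda\ge c/L^2$. Together with Secs. II B and IV B, this proves the theorem. ∎

## VI. SUMMARY

For the ferrimagnetic depleted ladders we have replaced the $O(1/N)$ estimate of Ref. [2] by matching upper and lower bounds of order $1/N^2$. No level outside the Lieb-Mattis multiplet approaches the ground state faster than this. On long rings the first excitation lowers the total spin, since the other excitations cost at least $c/N$. The scaling predicted by spin-wave theory is thus correct for all positive couplings, and for every ferrimagnetic chain of the form (2.1).

The constant in the lower bound is not explicit, and we have not determined its dependence on $m$. The singlet ladders, $m\equiv0\pmod4$, are not covered, because the proof needs a positive density of free spins.

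## APPENDIX A: ROUTING AND EXCHANGE WORDS

Lines leave a box through the tops of its $A$ sites and the bottoms of its $B$ sites. In a connected set of sites, a word of two layers leads the line entering at the bottom of a given $A$ site $a_0$ to any prescribed exit.

To see this, take a simple path $a_0,b_1,a_1,\dots$ to the exit site. Put its bonds $(b_i,a_i)$ in the first layer and its bonds $(a_{i-1},b_i)$ in the second. The line then follows the path.

There are at least $p+q>2q$ bonds per cell. Every cell thus contains a $B$ site $b$ with three neighbors $a_1,a_2,a_3$. Compare the words
$$(b,a_3)\qquad\text{and}\qquad(b,a_3),\ (b,a_1),\ (b,a_2),\ (b,a_3).$$
Both join $b$ to $a_3$ at the bottom and at the top, and neither contains a closed line. The first leaves the lines on $a_1,a_2$ in place. The second exchanges them.

For Lemma 8, choose $b$ in the cell of $u_k$. If $R_k\ge2$, first route the line of $u_{k+1}$ to the cell following that of $u_k$, along a path that avoids the cell of $u_k$. Both lines now lie in three consecutive cells.

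A line on $a$ moves to $a'$ through a common neighbor $b'$ under the word $(b',a'),(a,b')$. A line on a third $A$ site is not disturbed. Two unlabeled tokens on a connected graph can be moved to any two vertices. Hence a bounded number of such moves brings our two lines to $\{a_1,a_2\}$. Appending either of the displayed words gives the required pair.

## APPENDIX B: PROOFS OF LEMMAS 1–3

A polynomial is *stable* if it has no zero when all its variables lie in the open upper half-plane. We use the following facts [16,17].

1. Limits, nonnegative directional derivatives, identification of variables and real specializations give stable or zero polynomials. A stable $f$ satisfies $\mathrm{Im}(\partial_xf/f)\le0$.
2. A linear map on multiaffine polynomials preserves stability if the image of $\prod_x(z_x+w_x)$ is stable.
3. A quadratic form with nonnegative coefficients and exactly one positive eigenvalue is stable.
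4. A real multiaffine stable $f$ satisfies $\partial_sf\,\partial_tf\ge f\,\partial_s\partial_tf$ at real points.
5. A probability measure on subsets with a stable generating polynomial is negatively associated. That is, increasing functions of disjoint sets of coordinates have nonpositive covariance.

Represent a real vector by $f(z)=\sum_\sigma f(\sigma)z^\sigma$, where $\sigma$ is the set of down spins. Then $d_x=\partial_x$. Represent the corresponding bra by $f^*(w)=\sum_\sigma f(\sigma)w^{\sigma^c}$, which is stable whenever $f$ is. Contracting a bra and a ket at $x$ means applying $\partial_{z_x}+\partial_{w_x}$ and setting $z_x=w_x=0$. This preserves stability or gives zero.

The image in fact 2 for $1+\delta P_{ab}$ is
$$(z_a+w_a)(z_b+w_b)+\tfrac\delta2(z_a+z_b)(w_a+w_b).$$
It is stable by fact 3. The Trotter formula shows that $K_t$ preserves stability.

Applying $K_t$ to $\prod_{b\in B}z_b$ and letting $t\to\infty$ shows that $\psi$ is stable. Then $\psi+s K_tD\psi$ is stable in $(z,s)$, so $\mathrm{Im}(K_tD\psi/\psi)\le0$. Integration in $t$ shows that $\psi+s\phi$ is stable. A rescaled limit $t\to\infty$ shows the same for $\psi+s\psi'$, where $\psi'$ is the normalized lowest state with $S^z=S+1$.

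*Proof of Lemma 1.* Contract $\psi^*$ with $\psi+s\phi$ at all sites except $x,y$. We obtain a stable polynomial $f_0+sf_1$. Here $f_0$ encodes the two-site density matrix of $\psi$, and
$$f_1=(\rho_x-\beta_{xy})w_y+\beta_{xy}z_y+(x\leftrightarrow y),\qquad\beta_{xy}=\langle\phi|d_x\,d_y^\dagger d_y|\psi\rangle\in[0,\rho_x].$$
Normalize $\rho_x+\rho_y=1$ by rescaling $s$. By compactness it suffices to treat the limit $\kappa_{xy}=0$. By (P2), we then have $f_0=l_xl_y$, with $l_x=(1-n_x)w_x+n_xz_x$ and $n_x=\langle d_x^\dagger d_x\rangle$.

Let $\xi$ be a real common zero of $l_x$ and $l_y$. Evaluate $\mathrm{Im}(f_1/f_0)\le0$ at $\xi+\delta e^{i\vartheta}(1,1,1,1)$, with $0<\vartheta<\pi$. As $\delta\to0$, the leading term $f_1(\xi)\delta^{-2}e^{-2i\vartheta}$ forces $f_1(\xi)=0$. Thus $f_1$ is a linear combination of $l_x$ and $l_y$. This gives $\beta_{xy}=\rho_xn_y$, as required. ∎

*Proof of Lemma 2.* Contract the stable polynomials $t\psi^*+\psi'^*$ and $\psi+s\psi'$ at all sites except $x$. Put $r_x=\langle\psi'|d_x|\psi\rangle\ge0$, and let $n,n'$ be the densities of down spins at $x$ in $\psi,\psi'$. Fact 4, applied to $s,t$, gives
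$$[(1-n)w+nz]\,[(1-n')w+n'z]\ge r_x^2\,zw$$
for real $z,w$. Taking $w=(n+n')/2$ and $z=w-1$ yields $r_x\ge|n-n'|$. The total numbers of down spins differ by one, so $\sum_xr_x\ge1$. The spectral theorem now gives $L\chi\ge1/\Delta_+$.

For the second claim, $L$ is fixed. Consider the probability measure proportional to $\zeta^{|\sigma|}K_t(\sigma,\sigma')$, which is supported on $|\sigma|=|\sigma'|$. The generating polynomial of $(\sigma,\sigma'^c)$ is proportional to $K_t\prod_x(\zeta z_x+w_x)$, and is stable.

If $|f|\le1$, the functions $2|\sigma|\pm f(\sigma)$ are increasing. By fact 5, $2|\sigma|+f(\sigma)$ and $2|\sigma'|-f(\sigma')$ have nonnegative covariance. The same holds with the signs exchanged. Adding the two inequalities gives
$$\mathrm{Cov}(f(\sigma),f(\sigma'))\le4\,\mathrm{Var}|\sigma| .\tag{B1}$$

The total weight is a real-rooted polynomial in $\zeta$, so its coefficients are log-concave. Letting $t\to\infty$ shows that the lowest energy is convex in $S^z$. The sector $S^z=S+k$ therefore lies at least $k\Delta_+$ above $E$.

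Choose $\zeta=e^{-\Delta_+t/2}$. All sectors with $S^z\ne S$ then have probability $O(e^{-\Delta_+t/2})$, and the right side of (B1) is of this order. Take for $f$ a real excited eigenvector with $S^z=S$ and energy $E+\lambda$. The left side is asymptotic to a positive multiple of $e^{-\lambda t}$. Hence $\lambda\ge\Delta_+/2$. ∎

*Proof of Lemma 3.* The operator $1+\delta s\,d_v$ shifts $z_v$ to $z_v+\delta s$, and so preserves stability in $(z,s)$. The operator $1+d_x^\dagger$ replaces $z_x$ by $z_x/(1+z_x)$ and multiplies by $1+z_x$. It also preserves stability.

By the Trotter formula, $\sum_kZ_ks^k$ has only real zeros. Its coefficients are nonnegative and $Z_0=1$. It is therefore a product $\prod_i(1+\alpha_is)$ with $\alpha_i\ge0$, and $Z_k\le Z_1^k/k!$. Finally, $Z_1\le\sum_i\rho_{v_i}$. ∎

## APPENDIX C: AN INEQUALITY FOR SINGLET PROJECTORS

Let $G_1,\dots,G_g$ be the products of Sec. V B for the $g$ classes. Let $f$ be a unit vector of total spin less than $n/2$. Suppose that $\langle f|1-G_i|f\rangle\le\delta$ for every $i$. We show that $\delta\ge c_g/(n\mathcal R)$.

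Put $f_0=f$, $f_i=G_if_{i-1}$, and $\alpha_i=\|(1-G_i)^{1/2}f_{i-1}\|$. Since $\|f_i-f_{i-1}\|\le\alpha_i$, we have $\alpha_i\le\sqrt\delta+\sum_{i'<i}\alpha_{i'}$. Also $\|f_{i-1}\|^2-\|f_i\|^2\le2\alpha_i^2$. Thus
$$1-\|f_g\|^2\le C_g\delta .\tag{C1}$$

Now apply the factors $1-\pi_kQ_k$ one at a time. Let $\gamma_k$ be the loss of squared norm caused by factor $k$. It is at least $\pi_k\|Q_kv\|^2$, where $v$ is the vector on which that factor acts. Only the factors $k\pm1$ fail to commute with $Q_k$, and each changes the vector by at most $\sqrt{\gamma_{k\pm1}}$. Therefore
$$\sqrt{\pi_k}\,\|Q_kf_g\|\le\sqrt{\gamma_{k-1}}+\sqrt{\gamma_k}+\sqrt{\gamma_{k+1}},$$
with $\gamma_0=\gamma_n=0$. By (C1),
$$\sum_k\pi_k\|Q_kf_g\|^2\le9C_g\delta .\tag{C2}$$

Let $Q_{ij}$ be the singlet projector of spins $i,j$. Any transposition is a product of adjacent ones, each used at most twice. Hence
$$\|Q_{ij}f_g\|^2\le4\Big(\sum_k\|Q_kf_g\|\Big)^2\le4\mathcal R\sum_k\pi_k\|Q_kf_g\|^2 .$$
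On the other hand,
$$2\sum_{i<j}Q_{ij}=\tfrac n2\big(\tfrac n2+1\big)-\mathbf S_{\rm tot}^2 ,$$
and this is at least $n$ on $f_g$, which has the same total spin as $f$. It follows that
$$\sum_k\pi_k\|Q_kf_g\|^2\ge\|f_g\|^2/(4n\mathcal R).$$
Together with (C1) and (C2), this proves the claim. ∎
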